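# Common linear systems contain short symmetric equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altman and Liebenau, and independently Dong, Li and Zhao, proved that for even $k$ and large $p$, a linear system over $\mathbb F_p$ is uncommon if it has a generic $2\times k$ subsystem and implies no equation shorter than $k-1$. We show, over every finite field, that it is enough to exclude *symmetric* equations shorter than $k$, and that the subsystem may be any connected system of rank at least two. We also prove a rank-three theorem, which covers systems of even girth. It follows that every generic $m\times k$ system with $3\le m\le k-2$ is uncommon. The resulting girth thresholds in ranks two and three are sharp.

## 1. Introduction

### 1.1 Definitions

Let $\mathbb F$ be a finite field of order $q$. A *system* $L$ in $t$ variables is a matrix over $\mathbb F$ with $t$ columns and linearly independent rows. Its *equations* are the vectors of its row space $W$, and its solution space is $C=W^\perp$. The *length* of an equation is the size of its support. The *girth* $s(L)$ is the least length of a nonzero equation.

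For $f:\mathbb F^n\to\mathbb R$, let $T_L(f)$ be the average of $f(x_1)\cdots f(x_t)$ over the solutions of $L$ in $\mathbb F^n$. The system is *common* if
$$T_L(f)+T_L(1-f)\ge 2^{1-t}$$
for all $n$ and all $f:\mathbb F^n\to[0,1]$, and *uncommon* otherwise. Call $L$ *irredundant* if it has no equation $x_i-x_j=0$. For such systems, commonness says that a random two-colouring asymptotically minimises the number of monochromatic solutions [KLM, §2]. We call $L$ *positive* if $T_L(f)\ge0$ for all $n$ and all real-valued $f$.

For $S\subseteq[t]$, let $W_S$ be the space of equations supported in $S$. It defines the *subsystem* $L_S$ in the variables indexed by $S$, of *rank* $m(S)=\dim W_S$. We use three further terms.

* $S$, or $L_S$, is *connected* if $m(S)\ge1$ and there is no partition of $S$ into nonempty sets $A,B$ with $W_S=W_A\oplus W_B$.
* An $m\times k$ system is *generic* if any $m$ of its columns are independent. Equivalently, its girth is $k-m+1$.
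* An equation is *symmetric* if its nonzero coefficients can be partitioned into pairs $\{a,-a\}$. In particular, its length is even.

### 1.2 Previous results

Saad and Wolf [SW] began the systematic study of common systems. Fox, Pham and Zhao [FPZ] showed that a single equation of even length is common only if it is symmetric.

Kamčev, Liebenau and Morrison [KLM] proved that a system of even girth is uncommon if none of its shortest equations is symmetric. For odd $q$, they also proved that every irredundant system containing a $2\times4$ system is uncommon. Versteegen [V] independently treated systems containing a four-term progression.

The strongest previous result for longer subsystems settles a conjecture from [KLM].

> **Theorem** (Altman–Liebenau [AL]; Dong–Li–Zhao [DLZ]). Let $k\ge4$ be even and let $p$ be a sufficiently large prime. If a system $L$ over $\mathbb F_p$ has a generic $2\times k$ subsystem and $s(L)=k-1$, then $L$ is uncommon.

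The key step of [AL], proved there for all odd primes, is that generic $2\times k$ systems are not positive. The paper [DLZ] also classifies $2\times5$ systems, for large $p$, up to two cases.

For $k\ge6$, these results leave open what happens if $L$ has even one short equation of odd length. They also leave open whether generic systems of even girth and rank at least three can be common.

### 1.3 New results

All our results hold over every finite field.

**Theorem A.** *Suppose that $L$ has a connected subsystem with an even number of variables, and let $e$ be the least such number. If $L$ is common, then every connected subsystem on $e$ variables is a single equation, and at least one of these equations is symmetric.*

*In particular, if a common system has a connected subsystem of rank at least two on $k$ variables, then it has a symmetric equation of length less than $k$.*

A generic $2\times k$ system with $k\geq 3$ is connected, so Theorem A contains the theorem of [AL, DLZ]. It removes the hypotheses on genericity and on the field, and it allows any number of short non-symmetric equations. It also contains the even-girth theorem of [KLM].

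The next theorem can give uncommonness even when the shortest equations are symmetric.

**Theorem B.** *Let $k$ be even, and let $L$ be a system with $s(L)>k/2$ that has a subsystem of rank at least three on $k$ variables. If $L$ is common, then it has a symmetric equation of length at most $k-4$.*

**Corollary C.**

1. *Let $m\in\{2,3\}$ and let $k\ge2m+2$ be even. If $L$ has a generic $m\times k$ subsystem and $s(L)\ge k-2m+3$, then $L$ is uncommon.*
2. *Let $3\le m\le k-2$. If $L$ has a generic $m\times k$ subsystem and $s(L)=k-m+1$, then $L$ is uncommon.*
3. *Let $2\le m\le k-2$. A common generic $m\times k$ system exists over some finite field if and only if $m=2$ and $k$ is odd.*

For example, for $p\ge7$ the system $x_i-3x_{i+1}+3x_{i+2}-x_{i+3}=0$, $i=1,2,3$, is generic over $\mathbb F_p$. It is therefore uncommon, although its girth is four and its defining equations are symmetric.

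The threshold in Corollary C(1) is exact. In particular, the girth hypothesis of [AL, DLZ] cannot be lowered by even one when $k\geq6$.

**Proposition D.** *Let $m\ge2$, let $k\ge2m+2$ be even, and let $\Psi$ be a generic $m\times k$ system having $(1,\dots,1)$ as a solution. Then $\Psi$ is a subsystem of a common system of girth $k-2m+2$. Such a $\Psi$ exists whenever $q>k$.*

Our main tool is a criterion for positivity. Call a subspace of $\mathbb F^k$ *intersecting* if the supports of any two of its nonzero vectors meet.

**Theorem E.** *Let $L$ be a system with row space $W$ and solution space $C$.*

1. *Suppose that $W$ is intersecting and $L$ has no zero column. Then $L$ is positive if and only if its columns can be partitioned into pairs $\{v,-v\}$.*
2. *Suppose that $C$ is intersecting and no coordinate vanishes identically on $C$. Then $L$ is positive if and only if its variables can be partitioned into pairs that are equal on $C$.*

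*In particular, no generic $m\times k$ system with $2\le m\le k-2$ is positive.*

The proof of Theorem E replaces the martingale central limit theorem used in [AL] by an elementary construction (Lemma 3), which works in every rank.

We use several ideas from earlier work. Tensor powers isolate subsystems in [A, AL, DLZ], and random Fourier phases come from [FPZ]. Quadratic constructions were used for such problems by Gowers [G] and Altman [A]. Deducing a pairing homomorphism from positivity is in the spirit of the work on positive graphs in [ACHLL].

## 2. Preliminaries

### 2.1 Subsystems

The solution space $C_S$ of $L_S$ is the projection of $C$ to $\mathbb F^S$. Its dimension $d(S)=|S|-m(S)$ is monotone in $S$. The *columns of $S$* are the columns $v_i\in\mathbb F^{m(S)}$, $i\in S$, of a matrix for $L_S$. The equations of $L_S$ are exactly the vectors $(\lambda(v_i))_{i\in S}$ with $\lambda$ a linear functional.

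An element $i$ is *free in $S$* if $v_i=0$. A *circuit* is a connected set of rank one. We call a set *even* or *odd* according to its size.

Write $T_S=T_{L_S}$. By repeated splitting, every set is a disjoint union of *components*, each connected or a free singleton, and $T_S$ is the product of the functionals of its components. We use two elementary facts.

**(O1)** If $m(S)\ge1$ and $|S|<2s(L)$, then the non-free elements of $S$ form a connected set of rank $m(S)$. Indeed, a splitting would give two nonzero equations with disjoint supports.

**(O2)** A set of rank two is connected exactly when its columns are nonzero and form at least three parallel classes. In that case each nonzero equation vanishes on at most one class. Hence $W_S$ is intersecting, and the complement of each class is a circuit.

**Lemma 1.** *Every connected set of rank at least two contains an even connected set of rank at most two.*

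*Proof.* Put the matrix of the subsystem in reduced row echelon form. By connectedness, the supports of some two rows meet. Let $R$ be the union of these two supports. It contains no other pivot, so the two rows span $W_R$. The columns of $R$ include $(1,0)$, $(0,1)$ and some $(a,b)$ with $ab\ne0$, so $R$ is connected by (O2).

If $R$ is even, we are done. Otherwise some parallel class is odd, and its complement in $R$ is an even circuit. ∎

### 2.2 Counting formulas

Let $X=\mathbb F^n$ and $f:X\to\mathbb R$. Fix a nontrivial additive character $\chi$ of $\mathbb F$, and put $\hat f(r)=\mathbb E_x f(x)\chi(-r\cdot x)$. The Fourier transforms of real functions are exactly the functions $F$ with $F(-r)=\overline{F(r)}$.

Let $v_i$ be the columns of $S$. Let $u_i$ be the columns of a matrix whose rows form a basis of $C_S$. By definition and by Fourier inversion,
$$T_S(f)=|X|^{-d(S)}\sum_{\phi:\mathbb F^{d(S)}\to X}\ \prod_{i\in S}f(\phi u_i)=\sum_{\phi:\mathbb F^{m(S)}\to X}\ \prod_{i\in S}\hat f(\phi v_i),\tag{1}$$
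where both sums are over linear maps.

The tensor product $(f\otimes g)(x,y)=f(x)g(y)$ satisfies $T_S(f\otimes g)=T_S(f)T_S(g)$. If $\delta$ is the indicator function of $0$ in $\mathbb F$, then $T_S(\delta)=q^{-d(S)}$.

Expanding $T_L(\frac{1+f}2)+T_L(\frac{1-f}2)$ shows that $L$ is common if and only if
$$\sum_{S\ne\emptyset,\ |S|\text{ even}}T_S(f)\ge0\qquad\text{for all } n\text{ and all }f:\mathbb F^n\to[-1,1].\tag{2}$$

### 2.3 Selecting a positive subsystem

In the next lemma, the functions may be defined on spaces of different dimensions.

**Lemma 2.** *Let $L$ be common and let $g_0$ be a real function. Let $\mathcal S_0$ be the family of nonempty even sets $S$ with $T_S(g_0)\ne0$, and assume $\mathcal S_0\ne\emptyset$.*

*Let $g_1,\dots,g_r$ take values in $[-1,1]$ and satisfy $T_S(g_j)>0$ for all $S$. For $j=1,\dots,r$, let $\mathcal S_j$ consist of the members of $\mathcal S_{j-1}$ that maximise $T_S(g_j)$. Then $L_S$ is positive for some $S\in\mathcal S_r$.*

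*Proof.* Suppose not. Since we may tensor with the constant function $1$, there is a single $n$ such that each $T_S$, $S\in\mathcal S_r$, is negative at some function on $\mathbb F^n$. View these $T_S$ as polynomials in the $q^n$ values of the function.

Choose $g_{r+1}:\mathbb F^n\to(0,1)$ at which distinct polynomials in this family take distinct values, and define $\mathcal S_{r+1}$ by the same rule as before. All members of $\mathcal S_{r+1}$ have the same polynomial. Hence there is a function $u$ with $T_S(u)<0$ for every $S\in\mathcal S_{r+1}$.

Let $f_{r+1}$ be a positive multiple of $g_0\otimes g_0\otimes u$ with values in $[-1,1]$. Then $\sum_{S\in\mathcal S_{r+1}}T_S(f_{r+1})<0$.

Suppose that $\sum_{S\in\mathcal S_j}T_S(f_j)<0$ for some $j\ge1$. Let $\mu$ be the common value of $T_S(g_j)$ on $\mathcal S_j$. As $A\to\infty$,
$$\mu^{-A}\sum_{S\in\mathcal S_{j-1}}T_S\big(f_j\otimes g_j^{\otimes A}\big)\longrightarrow\sum_{S\in\mathcal S_j}T_S(f_j)<0.$$
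So for large $A$, the function $f_{j-1}=f_j\otimes g_j^{\otimes A}$ has negative sum over $\mathcal S_{j-1}$.

We finally obtain $f_0$, with values in $[-1,1]$ and negative sum over $\mathcal S_0$. It has $g_0$ as a tensor factor, so all other terms of (2) vanish. This contradicts (2). ∎

## 3. Positive systems

Let $v_1,\dots,v_k$ be nonzero vectors spanning an $\mathbb F$-space $V$, and let $\sigma\in\{1,-1\}\subseteq\mathbb F$. Call a function $F:X\to\mathbb C$ on a finite $\mathbb F$-space *admissible* if $F(\sigma x)=\overline{F(x)}$ for all $x$. For such $F$, define the real number
$$H(F)=\sum_{\phi\in\operatorname{Hom}(V,X)}\ \prod_{i=1}^kF(\phi v_i).$$
Both sums in (1) have this form, with $\sigma=1$ and $\sigma=-1$ respectively.

For a linear map $\alpha:V\to\mathbb F^2$, put $\operatorname{supp}\alpha=\{i:\alpha(v_i)\ne0\}$.

**Lemma 3.** *Let $\mathcal A$ be either*

* *(a) the set of all nonzero linear maps $V\to\mathbb F^2$, or*
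* *(b) the set of those nonzero linear maps $V\to\mathbb F^2$ whose support is even.*

*Suppose that the supports of any two members of $\mathcal A$ meet, and that $H(F)\ge0$ for all admissible $F$ on all spaces $X$. Then there is a linear map $\phi:V\to V$ such that:*

* *(i) every $\phi v_i$ lies in $\Omega=\{v_j,\sigma v_j:j\in[k]\}$;*
* *(ii) $[k]$ can be partitioned into pairs $\{i,i'\}$ with $\phi v_i=\sigma\phi v_{i'}$;*
* *(iii) $\alpha\circ\phi\ne0$ for every $\alpha\in\mathcal A$.*

*Proof.* Let $\Phi$ be the set of endomorphisms $\phi$ of $V$ such that $\alpha\circ\phi\in\mathcal A$ for all $\alpha\in\mathcal A$. It contains the identity. We first show that
$$Z(F):=\sum_{\phi\in\Phi}\prod_{i=1}^kF(\phi v_i)\ge0\qquad\text{for every admissible }F:V\to\mathbb C.\tag{3}$$

Write $Y=\mathbb F^2$ and fix $M\ge1$. For $\varepsilon\in\{\pm1\}^M$, define $b_\varepsilon:Y\times Y^M\to\mathbb R$ by
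$$b_\varepsilon(a,y)=\begin{cases}1&\text{if }a=0\text{ and }y=0,\\ \varepsilon_j&\text{if }a\ne0,\ y_j=a,\text{ and }y_l=0\text{ for all }l\ne j,\\0&\text{otherwise.}\end{cases}$$
Note that $b_\varepsilon(-a,-y)=b_\varepsilon(a,y)$.

Choose a sign vector $\varepsilon(\alpha)$ for each $\alpha\in\mathcal A$. In case (a), take all signs to be $+1$. In case (b), choose all signs independently and uniformly at random. On $V\oplus\bigoplus_{\alpha\in\mathcal A}Y^M$, consider the admissible function
$$F^\sharp\big(x,(y_\alpha)_\alpha\big)=F(x)\prod_{\alpha\in\mathcal A}b_{\varepsilon(\alpha)}\big(\alpha(x),y_\alpha\big).$$
A linear map into a direct sum is a tuple of linear maps, so
$$H(F^\sharp)=\sum_{\phi\in\operatorname{End}V}\ \prod_iF(\phi v_i)\prod_{\alpha\in\mathcal A}N_{\varepsilon(\alpha)}(\alpha\circ\phi),$$
where
$$N_\varepsilon(\beta)=\sum_{\eta\in\operatorname{Hom}(V,Y^M)}\ \prod_ib_\varepsilon(\beta v_i,\eta v_i).$$

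Write $\eta=(\beta_1,\dots,\beta_M)$. Its term in $N_\varepsilon(\beta)$ is nonzero exactly when the $\beta_j$ have pairwise disjoint supports and sum to $\beta$. The term then equals $\prod_j\varepsilon_j^{|\operatorname{supp}\beta_j|}$.

In both cases (a) and (b), the expectation of this product is $1$ if every nonzero $\beta_j$ belongs to $\mathcal A$, and $0$ otherwise. No two members of $\mathcal A$ have disjoint supports, so a surviving term has at most one nonzero $\beta_j$. Therefore
$$\mathbb E\,N_\varepsilon(\beta)=\begin{cases}1&\text{if }\beta=0,\\M&\text{if }\beta\in\mathcal A,\\0&\text{otherwise.}\end{cases}$$
By independence, $M^{-|\mathcal A|}\,\mathbb E\,H(F^\sharp)\to Z(F)$ as $M\to\infty$. Since $H(F^\sharp)\ge0$, this proves (3).

Now choose a random admissible $F$ supported on $\Omega$. If $\sigma=1$ in $\mathbb F$, give the points of $\Omega$ independent uniform signs. Otherwise, independently for each pair $\{x,-x\}\subseteq\Omega$, take $F(x)$ uniform on the unit circle and put $F(-x)=\overline{F(x)}$.

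The expectation of $\prod_iF(\phi v_i)$ is $1$ if $\phi$ satisfies (i) and (ii), and $0$ otherwise. The function $Z$ is continuous and nonnegative, and $Z(1_\Omega)\ge1$. Since $1_\Omega$ lies in the support of our distribution, $\mathbb E\,Z(F)>0$. Thus some $\phi\in\Phi$ satisfies (i) and (ii). It satisfies (iii) by the definition of $\Phi$. ∎

*Proof of Theorem E.* If the stated pairing exists, every term in the appropriate sum in (1) is nonnegative.

Conversely, suppose that $L$ is positive. For part (1), apply Lemma 3(a) to the columns of $L$, with $\sigma=-1$. For part (2), apply it to the vectors $u_i$ of (1), with $\sigma=1$. In each case the support of a member of $\mathcal A$ contains the support of a nonzero vector of the intersecting space. So the lemma applies.

By (iii), no nonzero functional vanishes on the image of $\phi$. Hence $\phi$ is invertible, and (ii) gives the required pairing.

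Finally, let $L$ be generic with $2\le m\le k-2$. Nonzero equations have at least $k-m+1$ nonzero entries, and nonzero solutions have at least $m+1$. One of these numbers exceeds $k/2$, so $W$ or $C$ is intersecting. The columns are pairwise independent because $m\ge2$. There is no equation $x_i=0$ or $x_i=x_j$ because $s(L)\ge3$. So part (1) or part (2) shows that $L$ is not positive. ∎

## 4. Proof of Theorem A

We construct a function that annihilates every odd circuit, but no even connected set of rank at most two.

Let $X=\mathbb F^2\oplus\mathbb F^{q+1}$, and let $\Pi$ be the first summand. Define a real function $g_0$ on $X$ by
$$\hat g_0(r)=\begin{cases}1&\text{if }r\in\Pi\setminus\{0\},\\-1&\text{if }r\ne0\text{ lies on one of the }q+1\text{ coordinate axes of the second summand},\\0&\text{otherwise.}\end{cases}$$

For a free singleton $S$, we have $T_S(g_0)=\hat g_0(0)=0$.

For a circuit $S$, formula (1) and the invariance of $\hat g_0$ under nonzero scalars give
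$$T_S(g_0)=\sum_r\hat g_0(r)^{|S|}=(q^2-1)\big(1+(-1)^{|S|}\big).$$
This is zero for odd circuits and positive for even circuits.

Now let $S$ be even and connected of rank two, and consider a nonzero term $\prod_i\hat g_0(\phi v_i)$ of (1). If $\phi$ has rank one, all the factors are equal, so the term is $1$. If $\phi$ has rank two, the vectors $\phi v_i$ determine at least three distinct coplanar lines, by (O2). Since $\Pi$ and the axes are independent subspaces, all these lines lie in $\Pi$, and the term is again $1$. An isomorphism onto $\Pi$ gives a nonzero term, so $T_S(g_0)>0$.

Apply Lemma 2 with this $g_0$, the constant function $g_1=\frac12$, and $g_2=\delta$.

By Lemma 1 and the minimality of $e$, every connected set of size $e$ has rank at most two. All these sets therefore belong to $\mathcal S_0$.

Conversely, each component of a member of $\mathcal S_0$ is an even circuit or a connected set of rank at least two. By Lemma 1 it has at least $e$ elements.

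Since $T_S(g_1)=2^{-|S|}$, it follows that $\mathcal S_1$ is exactly the family of connected sets of size $e$. Since $T_S(\delta)=q^{m(S)-|S|}$, the family $\mathcal S_2$ consists of those of largest rank.

By Lemma 2, $L_S$ is positive for some $S\in\mathcal S_2$. Its row space is intersecting: this is trivial in rank one, and is (O2) in rank two. By Theorem E(1), its columns form pairs $\{v,-v\}$.

If $m(S)=2$, then every parallel class is even. The complement of a class is then an even circuit with fewer than $e$ elements, which is impossible. So $m(S)=1$, and $L_S$ is a symmetric equation. As $S$ has largest rank in $\mathcal S_1$, this proves the first assertion.

For the second assertion, let $R$ be connected with $m(R)\ge2$ and $|R|=k$. By Lemma 1, $e$ exists and $e\le k$. The first assertion rules out $e=k$ and supplies a symmetric equation of length $e$. ∎

## 5. Proof of Theorem B

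Let $L$ be common with $s(L)>k/2$, and let $S_0$ satisfy $|S_0|=k$ and $m(S_0)\ge3$. Note that $k\ge4$, so $s(L)\ge3$. Suppose, for a contradiction, that $L$ has no symmetric equation of length at most $k-4$. Put $\ell=k-2$.

**(P1)** *Every set of size $\ell$ has rank at most one. Hence $d(S)\ge\ell-1$ whenever $|S|\ge\ell$.*

Otherwise (O1) gives a connected set of rank at least two and size at most $\ell$. Theorem A then gives a symmetric equation of length less than $\ell$, and so at most $k-4$.

**(P2)** *Every nonempty even set without free elements has size at least $\ell$.*

A smaller such set would be connected by (O1). Theorem A would again give a symmetric equation of length at most $k-4$.

By (P1), $m(S_0)=3$ and $d(S_0)=\ell-1$. Also $S_0$ has no free element, since deleting it and one other element would leave a set of size $\ell$ and rank at least two.

We will select the even sets with $d(S)=\ell-1$ and no free elements. Section 5.1 shows that those of size greater than $\ell$ are not positive. Section 5.2 constructs a bounded function for which $S_0$ outweighs those of size $\ell$.

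### 5.1 The larger sets are not positive

**Lemma 4.** *Let $S$ have even size $n\ge\ell+2$, no free elements, and $d(S)=\ell-1$. Then $L_S$ is not positive.*

*Proof.* First suppose that $n\ge2\ell$. If a nonzero vector of $C_S$ vanishes on $R\subseteq S$, then $d(R)\le\ell-2$. By (P1), $|R|<\ell\le n/2$. Thus $C_S$ is intersecting. Since $s(L)\ge3$, Theorem E(2) shows that $L_S$ is not positive.

Now suppose that $n<2\ell$ and that $L_S$ is positive. Let $v_i\in V=\mathbb F^m$ be the columns of $S$, where $m=n-\ell+1\ge3$.

The support of a nonzero linear map $\alpha:V\to\mathbb F^2$ is a union of supports of equations, so it has no free elements. If it is even, then by (P2) its size is at least $\ell>n/2$. Hence Lemma 3(b) applies with $\sigma=-1$. Let $\phi$ be the resulting map, let $U$ be its image, and let $r=\dim U$.

*We claim that $r\ge m-1$.* Otherwise there is a surjection $\alpha:V\to\mathbb F^2$ vanishing on $U$. By (iii), its support is odd. So some line of $\mathbb F^2$ contains an odd number of the nonzero vectors $\alpha(v_i)$, counted with multiplicity. Compose $\alpha$ with an endomorphism of $\mathbb F^2$ whose kernel is that line. The result is nonzero, has even support, and vanishes on $U$. This contradicts (iii) and proves the claim.

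By (i) and (ii), the vectors $\phi v_i$ can be listed as $z_1,-z_1,\dots,z_{n/2},-z_{n/2}$, where each $z_j$ is a column of $S$ up to sign. These vectors span $U$.

A nonzero functional $\lambda$ on $U$ gives a nonzero equation $(\lambda(\phi v_i))_i$ of even length. By (P2), that length is at least $\ell$. Therefore
$$\lambda\text{ vanishes on at most }\frac{n-\ell}2=\frac{m-1}2\text{ of the }z_j.\tag{4}$$
Some nonzero $\lambda$ vanishes on $r-1$ of the $z_j$. Thus $m-1\le r\le(m+1)/2$, which forces $m=3$, $r=2$ and $n=k$.

Now (4) says that the $z_j$ are pairwise non-parallel. Hence the two-dimensional space $U$ contains at least $k/2$ columns of $S$. A functional on $V$ with kernel $U$ gives a nonzero equation of length at most $k/2$. This contradicts $s(L)>k/2$. ∎

### 5.2 A quadratic test function

Let $\overline{\mathbb F}$ be the algebraic closure of $\mathbb F$.

**Lemma 5.** *Let $v_1,\dots,v_k\in\overline{\mathbb F}^{\,3}$ be nonzero vectors whose points in the projective plane cannot be covered by two lines. Then there are nonzero $b_1,\dots,b_k\in\overline{\mathbb F}$ such that $\sum_ib_iv_iv_i^{\mathsf T}$ has rank at most one.*

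*Proof.* In every characteristic, linear functionals $\lambda$ on symmetric $3\times3$ matrices correspond bijectively to quadratic forms, through $Q(v)=\lambda(vv^{\mathsf T})$.

Let $\Gamma$ be the common projective zero set of the quadratic forms that vanish at all the $v_i$. By duality, $ww^{\mathsf T}$ lies in the span of the matrices $v_iv_i^{\mathsf T}$ whenever $w$ represents a point of $\Gamma$.

The variety $\Gamma$ is irreducible. Indeed, if no nonzero quadratic form vanishes at all the $v_i$, then $\Gamma$ is the whole plane. Otherwise every such nonzero form is irreducible, by hypothesis. The hypothesis also gives at least five distinct points. By Bézout's theorem the form is then unique up to scalars, and $\Gamma$ is an irreducible conic.

Call $i$ *rigid* if $v_iv_i^{\mathsf T}$ is not in the span of the matrices $v_jv_j^{\mathsf T}$ with $j\ne i$. For each rigid $i$, there is a quadratic form $Q_i$ with $Q_i(v_i)=1$ and $Q_i(v_j)=0$ for $j\ne i$. No $Q_i$ vanishes identically on $\Gamma$. By irreducibility, some point $w$ of $\Gamma$ has $Q_i(w)\ne0$ for all rigid $i$.

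Consider the nonempty affine space of vectors $b$ with $\sum_ib_iv_iv_i^{\mathsf T}=ww^{\mathsf T}$. On this space, $b_i$ is the nonzero constant $Q_i(w)$ if $i$ is rigid, and is nonconstant otherwise. The field is infinite, so some $b$ in this space has no zero coordinate. ∎

**Lemma 6.** *There is a function $g$ with values in $[-1,1]$ such that $T_S(g)>0$ for all $S$, and $T_{S_0}(g)>T_S(g)$ whenever $|S|=\ell$.*

*Proof.* Since $s(L)>k/2$, any collection of at least $k/2$ columns of $S_0$ has rank three over $\mathbb F$, and hence over $\overline{\mathbb F}$. So Lemma 5 applies to the columns of $S_0$. Let $K$ be a finite extension of $\mathbb F$ containing the resulting $b_i$, and let $\psi$ be a nontrivial additive character of $K$.

Regard $K^N\times K^N$ as an $\mathbb F$-space, and define
$$g(x,y)=\mathbb E_{a\in K^\times}\ \psi(a\,x\cdot y).$$
This function takes only the values $1$ and $-1/(|K|-1)$.

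Fix a set $S$ with columns $v_i$, and let $D\subseteq K^S$ be the solution space of $L_S$ over $K$. For $a\in(K^\times)^S$, let $\rho_S(a)$ be the rank of the bilinear form $B_a(x,y)=\sum_ia_ix_iy_i$ on $D$. The $N$ coordinates are independent, so orthogonality of characters gives
$$T_S(g)=\mathbb E_a\Big(\mathbb E_{x,y\in D}\,\psi\big(B_a(x,y)\big)\Big)^N=\mathbb E_a\,|K|^{-N\rho_S(a)}>0.\tag{5}$$

A vector $x\in D$ is in the radical of $B_a$ exactly when $(a_ix_i)_i\in D^\perp$. This means that $x_i=a_i^{-1}v_i^{\mathsf T}z$ for all $i$, for a unique $z\in K^{m(S)}$. A vector of this form belongs to $D$ exactly when $\sum_ia_i^{-1}v_iv_i^{\mathsf T}z=0$. Hence
$$\rho_S(a)=d(S)-m(S)+\operatorname{rank}\sum_{i\in S}a_i^{-1}v_iv_i^{\mathsf T}.$$

If $|S|=\ell$, then (P1) gives $\rho_S(a)\ge\ell-2$ for every $a$. For $S_0$, the choice $a_i=b_i^{-1}$ gives
$$\rho_{S_0}(a)\le(\ell-1)-3+1=\ell-3.$$
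Take $N>k$. By (5), whenever $|S|=\ell$,
$$T_{S_0}(g)\ge|K|^{-k-N(\ell-3)}>|K|^{-N(\ell-2)}\ge T_S(g).\qquad∎$$

### 5.3 Completing the proof

Define $g_0$ on $\mathbb F^t$ by $\hat g_0(0)=0$ and $\hat g_0(r)=1$ for $r\ne0$. By (1), $T_S(g_0)$ counts the linear maps into $\mathbb F^t$ that kill no column of $S$. It is therefore nonzero exactly when $S$ has no free element.

Apply Lemma 2 with this $g_0$, with $g_1=\delta$, and with $g_2$ the function from Lemma 6.

By (P1) and (P2), every $S\in\mathcal S_0$ has $|S|\ge\ell$ and $d(S)\ge\ell-1$. The set $S_0$ belongs to $\mathcal S_0$ and has $d(S_0)=\ell-1$. So $\mathcal S_1$ consists of the members of $\mathcal S_0$ with $d(S)=\ell-1$, and it contains $S_0$.

By Lemma 6, $\mathcal S_2$ contains no set of size $\ell$. By Lemma 4, none of its members is positive. This contradicts Lemma 2 and proves Theorem B. ∎

## 6. Generic systems and sharpness

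*Proof of Corollary C.* (1) Suppose that $L$ is common. If $m=2$, Theorem A gives an equation of length at most $k-2$. If $m=3$, then $s(L)\ge k-3>k/2$, and Theorem B gives an equation of length at most $k-4$. Both contradict the assumed girth.

(2) Put $s=k-m+1\ge3$. Any $j\ge s$ variables of the generic subsystem form a generic subsystem of rank $j-s+1$. Suppose that $L$ is common.

If $s$ is odd, take $j=s+1$. Theorem A gives an equation of even length less than $s+1$, and so less than $s$. If $s$ is even, take $j=s+2$. Then $j\le k$ and $s>j/2$, so Theorem B gives an equation of length at most $s-2$. Both conclusions are impossible.

(3) Necessity follows from part (2) and Theorem A. For sufficiency, let $k$ be odd, and choose a finite field containing an element $\zeta$ of multiplicative order $k$. Take the columns $v_j=(\zeta^j,\zeta^{-j})$ for $j\in\mathbb Z/k\mathbb Z$.

We have $\det(v_j,v_i)=\zeta^{j-i}-\zeta^{i-j}\ne0$ for $j\ne i$, so the system is generic. These determinants are the coefficients of the equation omitting $x_i$, and they cancel under the pairing $j\leftrightarrow2i-j$. Thus $T_S(f)\ge0$ when $|S|=k-1$. Every smaller even set has rank zero, so $T_S(f)=(\mathbb Ef)^{|S|}\ge0$. By (2), the system is common. ∎

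The last proof combines a local estimate with supersaturation, a strategy used for graphs in [KVW, LN]. The supersaturation comes from the standard density increment argument [M].

*Proof of Proposition D.* Put $d=k-m$ and $\ell=k-2m+2\ge4$. Let $L$ consist of $\Psi$ together with $R$ copies of the equation
$$y_1-y_2+\dots+y_{\ell-1}-y_\ell=0,$$
all on disjoint sets of variables. Then $L$ has $t=k+R\ell$ variables and girth $\ell$. We show that it is common for large $R$.

Let $f:\mathbb F^n\to[0,1]$ have mean $\alpha\ge\frac13$. Put $g=f-\alpha$ and $U=\sum_r|\hat g(r)|^\ell$.

*Local estimate.* Let $S$ be a nonempty set of variables of $\Psi$. If $|S|\le d$, then $T_S(g)=0$. Otherwise $|S|=d+j$ with $1\le j\le m$, and any $j$ columns of $S$ form a basis of $\mathbb F^j$.

Order $S$ cyclically. The product $\prod_{i\in S}|\hat g(\phi v_i)|$ is the geometric mean of the quantities $\prod_{i\in I}|\hat g(\phi v_i)|^{|S|/j}$ over the cyclic intervals $I$ of length $j$. Applying AM–GM in (1), and then Hölder's inequality, gives
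$$|T_S(g)|\le\Big(\sum_r|\hat g(r)|^{(d+j)/j}\Big)^j\le\Big(\sum_r|\hat g(r)|^{d-j+2}\Big)\Big(\sum_r|\hat g(r)|^2\Big)^{j-1}\le U.$$
The last step uses Parseval's identity and $d-j+2\ge\ell$. Consequently
$$T_\Psi(f)\ge\alpha^k-2^kU\ge\alpha^k(1-6^kU).\tag{6}$$

*Supersaturation.* Put $u=6^{-k}/2$. If $U\le u$, then (6) gives $T_\Psi(f)\ge3^{-k}/2$.

If $U>u$, then $|\hat g(r)|>u$ for some $r\ne0$, because $U\le\max_r|\hat g(r)|$. So $f$ has mean at least $\alpha+u/2$ on some coset of $r^\perp$. Since $(1,\dots,1)$ is a solution, the solutions inside this coset are translates of those in $r^\perp$. They form a proportion $q^{-d}$ of all solutions.

Restrict to the coset and repeat. The process stops after at most $2/u$ steps. Hence, for every $f$ of mean at least $\frac13$,
$$T_\Psi(f)\ge c:=q^{-2d/u}\,3^{-k}/2.$$

*Commonness.* Choose $R\ge1/(cu)$, so that also $R\ge2\cdot6^k$. We have
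$$T_L(f)=T_\Psi(f)(\alpha^\ell+U)^R\ge\alpha^{R\ell}\,T_\Psi(f)(1+RU).$$
If $U\le u$, then $(1-6^kU)(1+RU)\ge1$, and we use (6). If $U>u$, then $T_\Psi(f)(1+RU)\ge cRu\ge1$. In both cases $T_L(f)\ge\alpha^t$.

Now take any $f:\mathbb F^n\to[0,1]$. If $f$ and $1-f$ both have mean at least $\frac13$, convexity gives $T_L(f)+T_L(1-f)\ge2^{1-t}$. Otherwise one of them has mean greater than $\frac23$, and it alone contributes at least $(2/3)^t\ge2^{1-t}$. Thus $L$ is common.

*Existence of $\Psi$.* If $q>k$, an $m\times k$ Vandermonde matrix with distinct nodes is generic. Its solution space is not a union of $k$ proper subspaces, so some solution has no zero coordinate. Rescaling the columns turns that solution into $(1,\dots,1)$. ∎
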